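\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title[Capelli elements and centralizers]{Capelli elements and centralizers of nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brown and Brundan describing free
generators for the center of the enveloping algebra of the centralizer of a
nilpotent matrix. The generators are obtained by interpolating between ordinary
Capelli elements and letting the points of interpolation collide. The proof uses
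only linear algebra and the PBW theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$ of characteristic zero and a composition
$\lambda=(\lambda_1,\dots,\lambda_n)$ of $N$ whose parts are weakly increasing
or weakly decreasing. Label the standard basis of $F^N$, in order, as $v_{j,c}$
for $1\le j\le n$ and $1\le c\le\lambda_j$, and put $v_{j,c}:=0$ for $c\le 0$.
Then $ev_{j,c}:=v_{j,c-1}$ defines a nilpotent matrix $e$ of Jordan type
$\lambda$. Let $\g_e$ be its centralizer in $\gl_N(F)$. Panyushev, Premet and
Yakimova \cite{PPY} showed that the invariant algebra $S(\g_e)^{\g_e}$ is
polynomial, and Brown and Brundan \cite{BB} found explicit free generators for
the center $Z(\g_e)$ of the enveloping algebra $U(\g_e)$. In this note we deduce
the latter result from the classical theory of the Capelli determinant.

We need some notation to write the generators down. Put
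$s_{i,j}:=\lambda_j-\min(\lambda_i,\lambda_j)$, and define matrices
\[
e_{i,j;r}: v_{k,c}\mapsto \delta_{j,k}\,v_{i,c-r}
\qquad (1\le i,j\le n,\ \ s_{i,j}\le r<\lambda_j).
\]
They form a basis of $\g_e$, because a matrix commuting with $e$ is specified by
choosing, for each $j$, an image for $v_{j,\lambda_j}$ in $\ker e^{\lambda_j}$.
We set $e_{i,j;r}:=0$ for $r$ outside the indicated range. As matrices, the basis
elements multiply by the rule
\begin{equation}\label{mult}
e_{i,j;r}\,e_{k,l;s}=\delta_{j,k}\,e_{i,l;r+s}.
\end{equation}
In $U(\g_e)$, let
$\tilde e_{i,j;r}:=e_{i,j;r}-\delta_{r,0}\delta_{i,j}(j-1)\lambda_j$.

For a matrix $(y_{i,j})$ over an associative algebra and a set of indices
$I=\{i_1<\dots<i_d\}$, write
\[
\cdet_I(y_{i,j}):=\sum_{w\in S_d}\sgn(w)\,y_{i_{w1},i_1}\cdots y_{i_{wd},i_d}.
\]
The notation $\mu\subseteq\lambda$ means that $\mu=(\mu_1,\dots,\mu_n)$ with
$0\le\mu_j\le\lambda_j$. If such a $\mu$ has support $I=\{j\mid\mu_j>0\}$, we set
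$|\mu|:=\sum_j\mu_j$, $\ell(\mu):=|I|$ and
$\cdet(\mu):=\cdet_I(\tilde e_{i,j;\mu_j-1})$.
Let $\Lambda_d$ be the sum of the $d$ largest parts of $\lambda$. For
$1\le r\le N$, let $d_r$ be the integer $d$ with $\Lambda_{d-1}<r\le\Lambda_d$,
and define
\begin{equation}\label{zr}
z_r:=\sum_{\substack{\mu\subseteq\lambda\\ |\mu|=r,\ \ell(\mu)=d_r}}\cdet(\mu).
\end{equation}
These are the elements of \cite[(1.3)]{BB}. (No out-of-range symbol occurs in
(\ref{zr}). If $i,j$ lie in the support of $\mu$ and $\mu_j-1<s_{i,j}$, then
$i\ne j$ and $\mu_i+\mu_j\le\lambda_j$, whence $|\mu|\le\Lambda_{\ell(\mu)-1}$.)

\vspace{2mm}
\noindent{\bf Main Theorem} (Brown--Brundan){\bf .}
{\em The algebra $Z(\g_e)$ is the polynomial algebra freely generated by
$z_1,\dots,z_N$.}
\vspace{2mm}

For equal parts this is due to Molev \cite{M1}, after work of Ra\"is and Tauvel
\cite{RT} on the symmetric invariants. We know of two proofs in general, and in
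both the main task is to show that $z_r$ is central. Brown and Brundan establish
a quantum determinant identity in a shifted Yangian, and pass to $U(\g_e)$
through a finite $W$-algebra, using structure theory from \cite{BK} and its
sequels. Molev \cite{M2} recovers the theorem from a stronger result about the
affine vertex algebra of $\g_e$. He applies several families of generators of
$\g_e[t]$ to a column determinant and estimates degrees case by case.

Our proof of centrality requires no commutator calculation in $U(\g_e)$. We
deform $\g_e$ to a direct sum of general linear Lie algebras depending on
parameters $a_1,a_2,\dots$, and write down a polynomial whose value at $a_c$ is
a multiple of a Capelli element of the $c$th summand. The coefficients of the
interpolating polynomial are therefore central, and they become the $z_r$ when
all $a_c$ are set to zero. Both orderings of $\lambda$ are treated at once.

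Several ingredients are borrowed. Deforming $e$ to a semisimple matrix with a
centralizer of the same dimension is familiar from the theory of sheets
\cite{K}. The closest precedent for our use of it is \cite[\S2]{Y}, where
Yakimova describes the symmetric invariants of $\mathfrak q[t]/(p)$ as limits
from the case that $p$ has distinct roots; for $\mathfrak q=\gl_n$ this covers
equal parts at the commutative level. Our contribution is the interpolation
formula of Lemma~\ref{value}, which works in the enveloping algebra and for
unequal parts. To see that the $z_r$ generate, we use the slice and the
transversality argument of \cite[\S4]{BB}, which are modelled on \cite{RT}. We
shorten that part by viewing the slice as a space of companion matrices and by
dispensing with algebraic groups.

We recall the Capelli elements in \S2, prove that the $z_r$ are central in \S3,
and show that they are free generators in \S4.

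\section{Capelli elements}

Let $K$ be a field of characteristic zero and $J$ a finite set of consecutive
integers. Write $\gl_J(K)$ for the Lie algebra of matrices with rows and columns
indexed by $J$, and $e_{i,j}$ for its matrix units. The following theorem goes
back to Capelli \cite{C}. For completeness we include the standard proof by
exterior algebra; see \cite{U}.

\begin{Theorem}\label{capelli}
For each $d$, the element
\[
C_d(J):=\sum_{I\subseteq J,\ |I|=d}\cdet_I\big(e_{i,j}-\delta_{i,j}(j-1)\big)
\]
is central in $U(\gl_J(K))$.
\end{Theorem}

\begin{proof}
By linearity in the columns, $C_d(J)$ is the coefficient of $x^{|J|-d}$ in
$C(x):=\cdet_J(e_{i,j}+\delta_{i,j}(x-j+1))$. After translating $x$, it is enough
to show that $C(x)$ is central when $J=\{1,\dots,m\}$. Tensor $U(\gl_J(K))[x]$
with the exterior algebra on $\psi_1,\dots,\psi_m$. Put
$y_{i,j}:=e_{i,j}+\delta_{i,j}x$ and $\omega_j(x):=\sum_i\psi_iy_{i,j}$, so that
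\begin{equation}\label{omega}
\omega_1(x)\,\omega_2(x-1)\cdots\omega_m(x-m+1)=\psi_1\cdots\psi_m\,C(x).
\end{equation}
The $y_{i,j}$ satisfy the same commutation relations as the $e_{i,j}$, so
\[
\omega_j(x)\omega_k(x)+\omega_k(x)\omega_j(x)
=\sum_{i,l}\psi_i\psi_l\,[y_{i,j},y_{l,k}]
=\omega_k(x)\psi_j+\omega_j(x)\psi_k.
\]
Equivalently, $\omega_j(x)\omega_k(x-1)=-\omega_k(x)\omega_j(x-1)$. Hence the left
side of (\ref{omega}) is alternating in its subscripts.

Let $D$ be the derivation acting as $\ad e_{k,l}$ on $U(\gl_J(K))[x]$ and sending
$\psi_i$ to $-\delta_{i,k}\psi_l$. Then $D\omega_j(x)=-\delta_{j,k}\omega_l(x)$.
So $D$ multiplies the left side of (\ref{omega}) by $-\delta_{k,l}$. It also
multiplies $\psi_1\cdots\psi_m$ by $-\delta_{k,l}$, and we conclude that
$[e_{k,l},C(x)]=0$.
\end{proof}

\section{Centrality of the elements $z_r$}

This section is devoted to the following result.

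\begin{Theorem}\label{central}
Each $z_r$ lies in $Z(\g_e)$.
\end{Theorem}

Let $m$ be the largest part of $\lambda$. Let $R:=F[a_1,\dots,a_m]$ be a
polynomial ring and $K$ its field of fractions. In $R[t]$, define
\[
p_j(t):=\prod_{c\le\lambda_j}(t-a_c),\qquad
q_{i,j}(t):=\prod_{\lambda_i<c\le\lambda_j}(t-a_c),\qquad
g_{i,j}(t):=\frac{p_j(t)}{q_{i,j}(t)}.
\]
These are monic of degrees $\lambda_j$, $s_{i,j}$ and $\min(\lambda_i,\lambda_j)$.
Let $\fa$ consist of the $n\times n$ matrices whose $ij$-entry lies in
$q_{i,j}R[t]/p_jR[t]$ for all $i,j$. Matrix multiplication is well defined on
$\fa$, because $q_{i,k}$ divides $q_{i,j}q_{j,k}$ and $p_k$ divides $p_jq_{j,k}$.
We regard $\fa$ as a Lie algebra over $R$ under the commutator.

Write $e_{i,j}[\phi]$ for the matrix with the class of $\phi$ in position $ij$
and zeros elsewhere. The elements $e_{i,j}[t^kq_{i,j}]$ with
$0\le k<\min(\lambda_i,\lambda_j)$ form an $R$-basis of $\fa$. By the PBW theorem,
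$U(\fa)$ is therefore free over $R$, so it embeds in $U(\fa_K)$, where
$\fa_K:=K\otimes_R\fa$.

Setting every $a_c$ to zero turns $p_j$ into $t^{\lambda_j}$ and $q_{i,j}$ into
$t^{s_{i,j}}$. By (\ref{mult}), it turns $\fa$ into $\g_e$, with $e_{i,j}[t^r]$
corresponding to $e_{i,j;r}$. This gives a surjection $U(\fa)\to U(\g_e)$, which
we denote by a bar. To describe $\fa_K$, put $J_c:=\{j\mid\lambda_j\ge c\}$. Since
$\lambda$ is monotone, each $J_c$ is a set of consecutive integers.

\begin{Lemma}\label{split}
The maps $X\mapsto(X_{i,j}(a_c))_{i,j\in J_c}$ together give an isomorphism
$\fa_K\cong\bigoplus_{c=1}^m\gl_{J_c}(K)$.
\end{Lemma}

\begin{proof}
For $j\in J_c$ the value $X_{i,j}(a_c)$ is well defined, and it is zero unless
$i\in J_c$. So each map respects matrix multiplication. In position $ij$, the
combined map sends $q_{i,j}\phi$, where $\deg\phi<\min(\lambda_i,\lambda_j)$, to
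its values at the points $a_c$ with $c\le\min(\lambda_i,\lambda_j)$. As $q_{i,j}$
vanishes at none of these points, this is a bijection by Lagrange interpolation.
\end{proof}

We identify the two sides, and write $e^{(c)}_{i,j}$ for the matrix units of the
$c$th summand. Now introduce the polynomials
\[
E_{i,j}(u):=e_{i,j}\Big[\,q_{i,j}(t)\,\frac{g_{i,j}(t)-g_{i,j}(u)}{t-u}\,\Big]
-\delta_{i,j}(j-1)\,p_j'(u)\ \in\ U(\fa)[u].
\]

\begin{Lemma}\label{entries}
We have that
\begin{align}
\overline{E}_{i,j}(u)&=\sum_{s_{i,j}\le r<\lambda_j}\tilde e_{i,j;r}\,u^{\lambda_j-1-r},
\label{special}\\
E_{i,j}(a_c)&=p_j'(a_c)\big(e^{(c)}_{i,j}-\delta_{i,j}(j-1)\big)
\qquad\text{if $i,j\in J_c$.}\label{generic}
\end{align}
\end{Lemma}

\begin{proof}
When all $a_c$ are zero, the polynomial in square brackets becomes
$\sum_{s_{i,j}\le r<\lambda_j}t^ru^{\lambda_j-1-r}$, and $p_j'(u)$ becomes
$\lambda_ju^{\lambda_j-1}$. This gives (\ref{special}). If $i,j\in J_c$, then
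$g_{i,j}(a_c)=0$, so at $u=a_c$ the polynomial in square brackets is
$p_j(t)/(t-a_c)$. This takes the value $p_j'(a_c)$ at $t=a_c$ and vanishes at the
other roots of $p_j$, which gives (\ref{generic}).
\end{proof}

Fix $d\in\{d_1,\dots,d_N\}$. Let $I_0$ be a set of $d$ indices carrying the $d$
largest parts of $\lambda$, and let $k:=\Lambda_d-\Lambda_{d-1}$ be the smallest
of these parts. For a $d$-element subset $I\subseteq\{1,\dots,n\}$, put
\[
h_I(u):=\frac{\prod_{j\in I_0}p_j(u)}{\prod_{j\in I}p_j(u)}
=\prod_{c=1}^m(u-a_c)^{|I_0\cap J_c|-|I\cap J_c|}.
\]
This belongs to $R[u]$, since $|I_0\cap J_c|=\min(d,|J_c|)\ge|I\cap J_c|$. Define
\[
Q(u):=\sum_{|I|=d}h_I(u)\,\cdet_I\big(E_{i,j}(u)\big)\ \in\ U(\fa)[u].
\]

\begin{Lemma}\label{value}
For $1\le c\le k$, we have that
$Q(a_c)=\big(\prod_{j\in I_0}p_j'(a_c)\big)\,C_d(J_c)$, where the Capelli element
is formed in the $c$th summand of $\fa_K$.
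\end{Lemma}

\begin{proof}
As $c\le k$, we have $I_0\subseteq J_c$. So $h_I(a_c)=0$ unless $I\subseteq J_c$,
in which case
$h_I(a_c)=\prod_{j\in I_0}p_j'(a_c)\big/\prod_{j\in I}p_j'(a_c)$. By
(\ref{generic}), the denominator cancels the scalars $p_j'(a_c)$ coming from the
columns of $\cdet_I(E_{i,j}(a_c))$.
\end{proof}

We can now prove Theorem~\ref{central}. Let $T(u)\in U(\fa)[u]$ be the remainder
of $Q(u)$ on division by the monic polynomial $(u-a_1)\cdots(u-a_k)$. Take any
$X\in\fa$. Then $[X,T(u)]$ has degree less than $k$. By Lemma~\ref{value} and
Theorem~\ref{capelli}, it vanishes at the $k$ distinct points $a_1,\dots,a_k$ of
$K$. Hence it is zero in $U(\fa_K)[u]$, and so in $U(\fa)[u]$. It follows that the
coefficients of $\overline T(u)$ are central in $U(\g_e)$.

It remains to identify these coefficients. We have
$\overline h_I(u)=u^{\Lambda_d-\lambda_I}$, where
$\lambda_I:=\sum_{j\in I}\lambda_j$. Expanding each column by (\ref{special}) gives
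\begin{equation}\label{Qbar}
\overline Q(u)=\sum_{|I|=d}u^{\Lambda_d-\lambda_I}\cdet_I\big(\overline E_{i,j}(u)\big)
=\sum_{\mu\subseteq\lambda,\ \ell(\mu)=d}\cdet(\mu)\,u^{\Lambda_d-|\mu|}.
\end{equation}
The remainder of this modulo $u^k$ consists of the terms with
$|\mu|>\Lambda_{d-1}$. Thus
\[
\overline T(u)=\sum_{\Lambda_{d-1}<r\le\Lambda_d}z_r\,u^{\Lambda_d-r},
\]
and Theorem~\ref{central} is proved.

\section{Proof of the main theorem}

Give $U(\g_e)$ its standard filtration, so that $\gr U(\g_e)=S(\g_e)$ is the
algebra of polynomial functions on $\g_e^*$. Let $x_r$ be the image of $z_r$ in
the component of degree $d_r$. It is invariant by Theorem~\ref{central}.

\begin{Theorem}\label{free}
The algebra $S(\g_e)^{\g_e}$ is freely generated by $x_1,\dots,x_N$.
\end{Theorem}

Encode a point $\xi\in\g_e^*$ by the matrix $M(u)$ with entries
$M_{i,j}(u):=\sum_r\xi(e_{i,j;r})u^{\lambda_j-1-r}$. These are arbitrary
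polynomials of degree less than $\min(\lambda_i,\lambda_j)$. Let $M_I(u)$ be the
principal submatrix indexed by $I$. By (\ref{Qbar}), with $d=d_r$,
\begin{equation}\label{xr}
x_r(\xi)=\text{the coefficient of $u^{\Lambda_d-r}$ in }
\sum_{|I|=d}u^{\Lambda_d-\lambda_I}\det M_I(u).
\end{equation}
This expression is unaffected by renumbering the Jordan blocks or by discarding
zero parts of $\lambda$. So in proving Theorem~\ref{free} we may assume that
$0<\lambda_1\le\dots\le\lambda_n$.

Let $S\subseteq\g_e^*$ be the affine subspace of companion matrices
\[
M(u)=\begin{pmatrix}
0&1&&\\
&\ddots&\ddots&\\
&&0&1\\
y_1(u)&\cdots&y_{n-1}(u)&y_n(u)
\end{pmatrix},\qquad \deg y_j<\lambda_j.
\]
Thus $S=f+V$, where $f$ takes the value $1$ on each $e_{i,i+1;\lambda_{i+1}-1}$
and $0$ on the other basis elements, and $V$ is the annihilator of all
$e_{i,j;r}$ with $i<n$.

\begin{Lemma}\label{coords}
The restrictions of $x_1,\dots,x_N$ form a system of affine coordinates on $S$.
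\end{Lemma}

\begin{proof}
On $S$, the matrix $M_I(u)$ has a zero row unless $i+1\in I$ for every $i\in I$
with $i<n$. So only $I=\{n-d+1,\dots,n\}$ contributes to the sum in (\ref{xr}),
and that sum is $(-1)^{d-1}y_{n-d+1}(u)$. Up to sign, the $x_r$ with $d_r=d$ are
therefore the $\lambda_{n-d+1}$ coefficients of $y_{n-d+1}(u)$.
\end{proof}

\begin{Lemma}\label{transverse}
For the coadjoint action, we have that $\g_e^*=V+\g_e\cdot f$.
\end{Lemma}

\begin{proof}
Suppose that $b=\sum b_{i,j;r}e_{i,j;r}\in\g_e$ is annihilated by $V$ and by
$\g_e\cdot f$. We must show that $b=0$. Coefficients not attached to a basis
element are read as zero, and $b_{i,j}$ denotes the list of all $b_{i,j;r}$. Then
$b_{0,j}=0$ by convention, and $b_{n,j}=0$ because $V$ annihilates $b$. By
(\ref{mult}), the condition $f([b,e_{j,i;r}])=0$ says that
\[
b_{i-1,j;\lambda_i-1-r}=b_{i,j+1;\lambda_{j+1}-1-r}
\qquad(j<n,\ \ s_{j,i}\le r<\lambda_i).
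\]
If $i\le j$, then $0\le r<\lambda_i$, and the right side runs through the whole
list $b_{i,j+1}$. So $b_{i-1,j}=0$ implies $b_{i,j+1}=0$. Working down from row
$0$, we find that $b$ vanishes above the diagonal. If $i>j$, then
$\lambda_i-\lambda_j\le r<\lambda_i$, and the left side runs through the whole
list $b_{i-1,j}$. So $b_{i,j+1}=0$ implies $b_{i-1,j}=0$. Working up from row
$n$, we find that $b$ vanishes on and below the diagonal.
\end{proof}

\begin{Lemma}\label{inject}
An invariant $\theta\in S(\g_e)^{\g_e}$ that vanishes on $S$ is zero.
\end{Lemma}

\begin{proof}
If not, let $\theta_k$ be the non-zero homogeneous component of least degree $k$
in the polynomial $\xi\mapsto\theta(f+\xi)$. It vanishes on $V$. For $y\in\g_e$,
invariance means that the derivative of $\theta$ at $f+\xi$ in the direction
$y\cdot f+y\cdot\xi$ is zero. Taking the terms of degree $k-1$ in $\xi$, we see
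that the derivative of $\theta_k$ in the constant direction $y\cdot f$ is zero.
As $F$ has characteristic zero, we get $\theta_k(v+y\cdot f)=\theta_k(v)=0$ for
all $v\in V$. Lemma~\ref{transverse} now gives $\theta_k=0$, a contradiction.
\end{proof}

By Lemma~\ref{coords}, the $x_r$ are algebraically independent, and every
invariant agrees on $S$ with a polynomial in them. By Lemma~\ref{inject}, it is
equal to that polynomial. This proves Theorem~\ref{free}.

The Main Theorem follows. Indeed, the leading terms of the monomials in
$z_1,\dots,z_N$ are the corresponding monomials in $x_1,\dots,x_N$, which form a
homogeneous basis of $S(\g_e)^{\g_e}$. So the monomials in the $z_r$ are linearly
independent. Any non-zero $z\in Z(\g_e)$ has an invariant leading term, so we can
lower its degree by subtracting a linear combination of these monomials. By
induction on degree, they span $Z(\g_e)$. \qed

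\vspace{2mm}
We end by noting that the monotonicity of $\lambda$ was needed only to ensure that
each $J_c$ consists of consecutive integers. The Main Theorem therefore holds,
with the same formula (\ref{zr}), whenever
$\lambda_1\le\dots\le\lambda_i\ge\dots\ge\lambda_n$ for some $i$.

\end{document}
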